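\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the Ambrose conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note derives the \emph{Ambrose conjecture} from a Gronwall inequality, for every complete smooth metric in every dimension. In particular it proves the main theorem on this conjecture in the thesis of P.~Angulo Ardoy \cite[Theorem 5.1.6]{Thesis}, which treats generic metrics in dimension $3$.

The general case was recently settled in a paper of A.~Lytchak and A.~Petrunin \cite{LP}, which argues by contradiction at the first point where a local isometry cannot be continued. Our argument is direct. Apart from classical computations it consists of two short lemmas, \ref{neighbours} and \ref{chains}, and it also gives an estimate when the hypothesis of the conjecture holds only approximately.

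\section{Introduction}

\subsection{Cartan lemma}

Throughout, $(M_1,p_1)$ and $(M_2,p_2)$ are complete connected smooth Riemannian $n$-manifolds with base points, and $L:T_{p_1}M_1\to T_{p_2}M_2$ is a linear isometry. We write $e_1=\exp_{p_1}$ and $e_2=\exp_{p_2}\circ L$. Curves are piecewise smooth. A \emph{broken geodesic} is a curve made of finitely many geodesic arcs, each with its own constant speed, possibly zero. A \emph{frame} is a linear isometry from $\RR^n$ onto a tangent space.

Let $c:[0,1]\to M_1$ start at $p_1$, and let $E_1$ be a parallel frame along $c$. There is a unique curve $\hat c$ from $p_2$, with a parallel frame $E_2$, such that
\begin{equation}\label{copy}
E_2(0)=LE_1(0),\qquad E_2^{-1}\hat c\,'=E_1^{-1}c'.
\end{equation}
This is the usual development of curves \cite{KN}. It is given by an ordinary differential equation in the frame bundle of $M_2$, whose solution exists on all of $[0,1]$ by completeness and depends smoothly on parameters. The curves $c$ and $\hat c$ have the same length. If $c(t)=e_1(tv)$, then $\hat c(t)=e_2(tv)$.

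\begin{dfn}
Let $I_c=E_2(1)E_1(1)^{-1}:T_{c(1)}M_1\to T_{\hat c(1)}M_2$. The \textbf{defect} of $c$ is
\[
\kappa(c)=|\Rm_1-I_c^*\Rm_2|,
\]
where $\Rm_i$ is the curvature tensor of $M_i$. It depends neither on $E_1$ nor on the parametrization of $c$.
\end{dfn}

\begin{dfn}
The \emph{curvature tensors} are \textbf{$L$-related} if every geodesic from $p_1$ has defect zero. The \emph{pointed manifolds} are \textbf{$L$-related} if $e_2\circ(e_1|_O)^{-1}$ is a local isometry for every open set $O\subset T_{p_1}M_1$ that $e_1$ maps diffeomorphically onto its image.
\end{dfn}

The lemma of Cartan \cite[Lemma 1.35]{CE} says that the first condition implies the second. The converse is Lemma \ref{hypotheses} below. The classical global result asks for more.

\begin{theorem}[Ambrose \cite{Ambrose}; see {\cite[Theorem 1.36]{CE}}]\label{classical}
Suppose that $M_1$ is simply connected and that every \emph{broken} geodesic from $p_1$ has defect zero. Then there is a Riemannian covering $f:M_1\to M_2$ with $f(p_1)=p_2$ and $d_{p_1}f=L$.
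\end{theorem}

\subsection{Ambrose conjecture}

Ambrose asked whether unbroken geodesics are enough. We prove this in the form stated in \cite[Conjecture 5.1.5]{Thesis}.

\begin{theorem}\label{main}
Suppose that $(M_1,p_1)$ and $(M_2,p_2)$, or their curvature tensors, are $L$-related. Then there are a pointed Riemannian manifold $(M,p)$, linear isometries $L_i:T_pM\to T_{p_i}M_i$ and Riemannian coverings $\pi_i:M\to M_i$ such that
\[
L\circ L_1=L_2,\qquad \pi_i\circ\exp_p=\exp_{p_i}\circ L_i\quad(i=1,2).
\]
When both manifolds are simply connected, $\pi_2\circ\pi_1^{-1}$ is an isometry with differential $L$ at $p_1$.
\end{theorem}

The theorem follows from a comparison of two functions:
\begin{align*}
\omega(r)&=\sup\{\kappa(c): c\text{ is a broken geodesic from $p_1$ of length}\le r\},\\
\omega_0(r)&=\sup\{\kappa(c): c\text{ is a geodesic from $p_1$ of length}\le r\}.
\end{align*}
Both are nondecreasing, and they are finite because closed balls are compact. The next statement assumes no relation between $M_1$ and $M_2$.

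\begin{theorem}\label{estimate}
For every $R>0$ there is a constant $C$ such that
\[
\omega(r)\le e^{Cr}\omega_0(r)\qquad\text{for }0\le r\le R.
\]
\end{theorem}

\subsection{Existing results}

The analytic case goes back to \cite{Ambrose}. Surfaces were settled by J.~Hebda \cite{H87,H94} and J.~Itoh \cite{Itoh} through a study of the cut locus. Hebda \cite{H10} later treated the generic class of heterogeneous metrics. Angulo Ardoy \cite{Thesis,Linking} treated a different generic class in dimension $3$. He uses the normal forms of the singularities of $e_1$, and an algorithm that links conjugate points to better behaved ones. The first proof for all metrics is in \cite{LP}, whose authors credit the solution to an AI model. It is the closest work to ours, and section \ref{LP approach} says what we take from it.

\section{Notation and preliminaries}

Given frames $E_1$ and $E_2$, we write $\cR_i:\Lambda^2\RR^n\to\mathfrak{so}(n)$ for the curvature read in $E_i$:
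\[
\cR_i(v\wedge w)=E_i^{-1}\Rm_i(E_iv,E_iw)E_i .
\]
We use Euclidean norms, so that $\kappa(c)=|\cR_2-\cR_1|$ at the end of $c$.

\subsection{The two forms of the hypothesis}

This subsection is needed only if one starts from $L$-related manifolds. The argument is that of \cite{LP}, written with matrices.

\begin{lem}\label{hypotheses}
If $(M_1,p_1)$ and $(M_2,p_2)$ are $L$-related, so are their curvature tensors.
\end{lem}

\begin{proof}
Take frames as in \eqref{copy} along the geodesics $e_i(tv)$, and put
\[
J_i(t)=t\,E_i(t)^{-1}\circ d_{tv}e_i\circ E_1(0).
\]
This is the matrix of Jacobi fields with $J_i(0)=0$ and $J_i'(0)=\Id$. Hence $J_i^TJ_i'$ is symmetric and $\ker J_i\cap\ker J_i'=0$. The matrix $Z_i=J_i+\sqrt{-1}\,J_i'$ satisfies $Z_i^*Z_i=J_i^TJ_i+(J_i')^TJ_i'$, so it is invertible. Thus $U=Z_2Z_1^{-1}$ is smooth in $t$, and $U(0)=\Id$.

Consider the dense open set of times where $J_1$ is invertible. There the hypothesis gives $J_1^TJ_1=J_2^TJ_2$, and differentiation gives $J_1^TJ_1'=J_2^TJ_2'$. So $V=J_2J_1^{-1}$ is orthogonal and $J_2'=VJ_1'$. It follows that $V=U$ and, on differentiating $J_2=VJ_1$, that $V'=0$. Therefore $U\equiv\Id$.

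At those times the local isometry $e_2\circ e_1^{-1}$ has differential $E_2VE_1^{-1}=E_2E_1^{-1}$, so $\cR_1=\cR_2$. By continuity this holds at all times.
\end{proof}

\subsection{Variation of the defect}

The defect changes only when the curve sweeps out area. The proof is the standard computation with Cartan's structure equations.

\begin{lem}\label{variation}
Let $c_s:[0,1]\to M_1$, $s_0\le s\le s_1$, be curves of length at most $\Lambda$ from $p_1$ to a common endpoint. Suppose that $c_s(t)$ is smooth on each rectangle $[s_0,s_1]\times[t_j,t_{j+1}]$, for some partition $(t_j)$ of $[0,1]$. Then
\[
|\kappa(c_{s_1})-\kappa(c_{s_0})|\le
C_\Lambda\int_{s_0}^{s_1}\!\!\int_0^1
\kappa\bigl(c_s|_{[0,t]}\bigr)\,|\partial_tc\wedge\partial_sc|\,dt\,ds,
\]
where $C_\Lambda$ depends only on $\Lambda$ and $(M_2,p_2)$.
\end{lem}

\begin{proof}
Fix a frame at the common endpoint, and transport it backwards along $c_s$ to get $E_1(s,t)$. Define $\hat c_s$ and $E_2(s,t)$ by \eqref{copy}. Put
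\[
u=E_1^{-1}\partial_tc=E_2^{-1}\partial_t\hat c,\quad
y_1=E_1^{-1}\partial_sc,\quad y_2=E_2^{-1}\partial_s\hat c,\quad
a_i=E_i^{-1}\nabla_sE_i .
\]
The connections have no torsion and $\nabla_tE_i=0$, so
\[
\partial_ty_i=\partial_su+a_iu,\qquad \partial_ta_i=\cR_i(u\wedge y_i).
\]
The differences $y=y_2-y_1$ and $a=a_2-a_1$ are continuous, vanish at $t=0$, and satisfy
\[
\partial_ty=au,\qquad
\partial_ta=\cR_2(u\wedge y)+(\cR_2-\cR_1)(u\wedge y_1).
\]
The curves $\hat c_s$ stay in the compact ball $\bar B(p_2,\Lambda)$, where $|\cR_2|\le K$ for some $K$. As $\int_0^1|u|\,dt\le\Lambda$, Gronwall's inequality gives
\[
|y(s,1)|+|a(s,1)|\le e^{(1+K)\Lambda}
\int_0^1\kappa\bigl(c_s|_{[0,t]}\bigr)\,|\partial_tc\wedge\partial_sc|\,dt .
\]
At $t=1$ the frame $E_1$ does not depend on $s$. So $\cR_1$ is constant there, and $(y,a)=(y_2,a_2)$ is the velocity of the frame $E_2(s,1)$. Since $\Rm_2$ and $\nabla\Rm_2$ are bounded on the ball, $|\partial_s(\cR_2-\cR_1)|$ is at most a constant times $|y|+|a|$ at $t=1$. Integrate in $s$.
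\end{proof}

\subsection{The approach of Lytchak and Petrunin}\label{LP approach}

In \cite{LP} the map $c\mapsto I_c$ is viewed as horizontal lifting for a connection, and the conjecture follows from a statement about general fibre bundles. The local horizontal sections are glued into a leaf. If the leaf is incomplete, one chooses a geodesic that leaves it first. Near the missing point one builds a radial section, a compact set on which this section meets the leaf, and a neighbourhood swept out by short paths to that set. A nearest point argument and a contraction estimate then show that the section is horizontal, which is a contradiction.

Two ideas of that proof are used here. One is that curvature bounds holonomy, while holonomy bounds curvature by comparison with a geodesic from $p_1$. The other is a deformation in which only one leg of a broken curve sweeps out area. We add a curve of midpoints, which gives an estimate for \emph{any} two nearby curves at \emph{every} length, and a counting argument. These replace the leaf, the missing point and all the constructions around it.

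\section{Proof of the conjecture}

\subsection{Main idea}

We would like to shorten a broken geodesic until it becomes a geodesic, and to follow its defect with Lemma \ref{variation}. There is no evident bound for the area swept out in this process. We therefore move by jumps of a fixed size. Each jump costs a multiple of $\int_0^r\omega$, and compactness bounds the number of jumps.

Fix $R>0$, and fix $\varepsilon>0$ smaller than the injectivity radius at every point of $\bar B(p_1,R)$. For $x,z$ in this ball with $d(x,z)\le\varepsilon$, let $\tau\mapsto\sigma(x,z,\tau)$, $0\le\tau\le1$, be the unique minimizing geodesic from $x$ to $z$. The map $\sigma$ is smooth, and its differential is bounded on this compact set of triples.

\begin{dfn}
For $0\le r\le R$, let $\cP_r$ be the set of broken geodesics $[0,1]\to M_1$ that start at $p_1$ and have speed at most $r$. Two curves $\alpha,\beta\in\cP_r$ are \textbf{neighbours} if
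\[
\alpha(1)=\beta(1)\qquad\text{and}\qquad d(\alpha(s),\beta(s))\le\varepsilon\ \text{ for all }s.
\]
A \textbf{chain} in $\cP_r$ is a finite sequence in which consecutive terms are neighbours.
\end{dfn}

\subsection{Neighbours have almost the same defect}

\begin{lem}\label{neighbours}
There is a constant $C_1$ such that, for all $r\le R$ and all neighbours $\alpha,\beta\in\cP_r$,
\[
|\kappa(\alpha)-\kappa(\beta)|\le C_1\int_0^r\omega .
\]
\end{lem}

\begin{proof}
Put $h(s,\tau)=\sigma(\alpha(s),\beta(s),\tau)$. Then $|\partial_sh|\le A$, for a constant $A$ independent of $r$, $\alpha$ and $\beta$. Let $\mu(s)=h(s,\frac12)$ be the curve of midpoints. The curves $\alpha$ and $\beta$ have speed at most $r$ and meet at time $1$, so
\begin{equation}\label{half}
d(\alpha(s),\mu(s))=\tfrac12\,d(\alpha(s),\beta(s))\le r(1-s).
\end{equation}
Let $c_s$ follow $\alpha$ up to time $s$, cross over to $\mu$, and finish along $\mu$:
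\[
c_s=\alpha|_{[0,s]}\ast h(s,\cdot)|_{[0,1/2]}\ast\mu|_{[s,1]}.
\]
This deforms $c_0=\mu$ into $c_1=\alpha$ with fixed endpoints, through curves of length at most $\Lambda=R+\varepsilon+A$. Lemma \ref{variation} applies while $s$ runs between consecutive points of a partition containing the break times of $\alpha$ and $\beta$: parametrize each smooth piece of $c_s$ affinely on a fixed interval.

On the first and third parts of $c_s$, the vectors $\partial_tc$ and $\partial_sc$ are both multiples of $\alpha'$, or both multiples of $\mu'$. These parts contribute nothing to the integral.

On the middle part let $\ell$ be the arc length from $\alpha(s)$. There $|\partial_tc\wedge\partial_sc|\,dt\le A\,d\ell$, and $c_s|_{[0,t]}$ is a broken geodesic of length at most $rs+\ell$. By \eqref{half}, the inner integral in Lemma \ref{variation} is at most
\[
A\int_0^{r(1-s)}\omega(rs+\ell)\,d\ell\le A\int_0^r\omega .
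\]
Hence $|\kappa(\alpha)-\kappa(\mu)|\le AC_\Lambda\int_0^r\omega$. Exchanging $\alpha$ and $\beta$ does not change $\mu$, so the lemma holds with $C_1=2AC_\Lambda$.
\end{proof}

\subsection{Existence of short chains}

\begin{lem}\label{chains}
There is a number $N$ such that, for all $r\le R$, every $\alpha\in\cP_r$ is joined to a geodesic by a chain in $\cP_r$ with at most $N$ terms.
\end{lem}

\begin{proof}
We first find some chain, by Birkhoff's method of straightening arcs \cite{Birkhoff}. Take a curve in $\cP_r$ and a time interval of length at most $\varepsilon/R$. Replace the curve on this interval by the minimizing geodesic with the same ends. The new curve lies in $\cP_r$. It is a neighbour of the old one, since every time is within $\varepsilon/(2R)$ of a time where the two agree. If the curve has changed, its energy $\int_0^1|c'|^2$ has strictly decreased.

Let $\mathcal C$ be the set of curves joined to $\alpha$ by chains in $\cP_r$. Take a sequence in $\mathcal C$ whose energies tend to the infimum over $\mathcal C$, and fix an integer $m\ge R/\varepsilon$. After straightening, each term is a minimizing geodesic on every interval $[\frac jm,\frac{j+1}m]$. Along a subsequence the vertices converge. The curves then converge uniformly, together with their energies, to some $\gamma\in\cP_r$. This curve is a neighbour of the late terms, so it lies in $\mathcal C$ and has least energy there. No straightening can change it, so it is a geodesic.

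We now count. By the Arzel\`a--Ascoli theorem, $\cP_R$ is covered by finitely many sets, say $k$, of diameter at most $\varepsilon$ in the uniform distance. Choose a chain in $\cP_r\subset\cP_R$ from $\alpha$ to $\gamma$ with as few terms as possible. Two terms in the same set are neighbours, so they are consecutive; otherwise we could delete the terms between them. Each set thus contains at most two terms, and $N=2k$ works.
\end{proof}

\subsection{Proof of Theorem \ref{estimate}}

A broken geodesic from $p_1$ of length at most $r$ lies in $\cP_r$ when parametrized with constant speed. Join it to a geodesic by Lemma \ref{chains}, and apply Lemma \ref{neighbours} to each step. The geodesic has defect at most $\omega_0(r)$, so
\[
\omega(r)\le\omega_0(r)+NC_1\int_0^r\omega\qquad(0\le r\le R).
\]
Both $\omega$ and $\omega_0$ are bounded and nondecreasing on $[0,R]$. Gronwall's inequality gives the theorem with $C=NC_1$. \qed

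\subsection{Synthesis: proof of Theorem \ref{main}}

By hypothesis, or by Lemma \ref{hypotheses}, we have $\omega_0\equiv0$. Theorem \ref{estimate} gives $\omega\equiv0$.

Let $\pi_1:(M,p)\to(M_1,p_1)$ be the universal Riemannian covering, and set $L_1=d_p\pi_1$ and $L_2=L\circ L_1$. The defect of a broken geodesic from $p$, computed with $L_2$, equals the defect of its projection, which is zero. Theorem \ref{classical} gives a Riemannian covering $\pi_2:(M,p)\to(M_2,p_2)$ with $d_p\pi_2=L_2$. Local isometries send geodesics to geodesics, so $\pi_i\circ\exp_p=\exp_{p_i}\circ L_i$. If $M_i$ is simply connected, $\pi_i$ is an isometry. \qed

\begin{remark}
Theorem \ref{classical} was quoted only for convenience, since it follows from the same computations. If $\omega\equiv0$, then $y=a=0$ throughout the deformation in Lemma \ref{neighbours}, so neighbours have the same $\hat c(1)$ and the same $I_c$. Homotopic broken geodesics are joined by a Lipschitz homotopy. Inscribing fine polygons in its curves gives a chain between them, for large $R$. So $f(c(1))=\hat c(1)$ is well defined when $M_1$ is simply connected. Prolonging $c$ by a geodesic shows that $f\circ\exp_{c(1)}=\exp_{\hat c(1)}\circ I_c$. Thus $f$ is a local isometry, and it is a covering because $M_1$ is complete.
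\end{remark}

\section{Further questions}

The constant in Theorem \ref{estimate} depends on $M_2$ only through bounds for $\Rm_2$ and $\nabla\Rm_2$ on $\bar B(p_2,\Lambda)$. Its dependence on $R$ is poor, because $N$ comes from a covering of a whole space of curves. It would be interesting to know the best growth rate for manifolds of bounded geometry.

\begin{thebibliography}{99}

\bibitem{Ambrose} W. Ambrose, \emph{Parallel translation of Riemannian curvature}, Ann. of Math. (2) \textbf{64} (1956), 337--363.

\bibitem{Thesis} P. Angulo Ardoy, \emph{Cut and conjugate points of the exponential map, with applications}, Ph.D. thesis, Universidad Aut\'onoma de Madrid, 2014, arXiv:1411.3933.

\bibitem{Linking} P. Angulo Ardoy, \emph{Linking curves, sutured manifolds and the Ambrose conjecture for generic 3-manifolds}, arXiv:1509.02125.

\bibitem{Birkhoff} G. D. Birkhoff, \emph{Dynamical systems with two degrees of freedom}, Trans. Amer. Math. Soc. \textbf{18} (1917), 199--300.

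\bibitem{CE} J. Cheeger and D. G. Ebin, \emph{Comparison theorems in Riemannian geometry}, North-Holland, 1975.

\bibitem{H87} J. J. Hebda, \emph{Parallel translation of curvature along geodesics}, Trans. Amer. Math. Soc. \textbf{299} (1987), 559--572.

\bibitem{H94} J. J. Hebda, \emph{Metric structure of cut loci in surfaces and Ambrose's problem}, J. Differential Geom. \textbf{40} (1994), 621--642.

\bibitem{H10} J. J. Hebda, \emph{Heterogeneous Riemannian manifolds}, Int. J. Math. Math. Sci. (2010), Art. ID 187232.

\bibitem{Itoh} J. Itoh, \emph{The length of a cut locus on a surface and Ambrose's problem}, J. Differential Geom. \textbf{43} (1996), 642--651.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, Vol.~I, Interscience, 1963.

\bibitem{LP} A. Lytchak and A. Petrunin, \emph{A solution to Ambrose's problem}, 2026, arXiv:2612.35260.

\end{thebibliography}

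\end{document}
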